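\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Lb}{\Big[\!\!\Big[}
\newcommand{\Rb}{\Big]\!\!\Big]}
\newcommand{\G}{\mathcal G}
\newcommand{\Ham}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\sn}{s_\vartheta}
\newcommand{\cs}{c_\vartheta}
\newcommand{\ab}{\bar a}

\begin{document}

\title{HOT B VIOLATION BEYOND THE\\ NEXT-TO-LEADING LOGARITHM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At weak coupling, the rate of baryon number violation in the hot
electroweak plasma is known to be proportional to
$\alpha^5T^4\,(L+3.041)$, where $L\sim\ln(1/g)$. I derive the next term of
this expansion. It replaces $L+3.041$ by
$L+3.041+\frac{104}{15}(1-\sqrt3/\pi)\,(\ln L)/L$, with a remainder of
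order $1/L$, and it needs no new non-perturbative input. The coefficient
follows from the two-loop energy of a non-relativistic spin-one particle
coupled to overdamped gauge fields, which I evaluate in closed form.
\end{abstract}

\section{Introduction}

Baryon number (B) is not conserved in the hot early universe, and theories
of baryogenesis need to know how quickly it changes. The electroweak anomaly
ties it to the Chern-Simons number of the weak gauge field,
$\Delta B=3\,\Delta N_{\rm CS}$, so the quantity to compute is the
diffusion constant
\begin{equation}
 \Gamma=\lim_{V,t\to\infty}
 \frac{\langle[N_{\rm CS}(t)-N_{\rm CS}(0)]^2\rangle}{Vt}.
\end{equation}
I will work with gauge group SU($N$) at small $\alpha=g^2/4\pi$, far enough
into the symmetric phase that any scalars have thermal masses of order $gT$.
Up to powers of the couplings, matter fields then enter only through the
Debye mass $m\sim gT$. The Standard Model has $N=2$ and
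$m^2=\frac{11}{6}g^2T^2$.

Arnold, Son and Yaffe \cite{asy,talk} found that damping by the plasma makes
$\Gamma$ of order $\alpha^5T^4$. B\"odeker \cite{bodeker} showed that
collisions enhance this by a logarithm, and Moore \cite{moore} measured the
coefficient on the lattice. Arnold and Yaffe \cite{ay} then computed the
constant that accompanies the logarithm, and B\"odeker \cite{bodeker02}
confirmed it. To quote their result, define $L$ and $\gamma$ by
\begin{equation}
 \gamma=N\alpha T\,L,\qquad L=\ln(m/\gamma).
\label{eq:L}
\end{equation}
At next-to-leading-log order the rate is proportional to $L+3.0410$.

Later work has added lattice results through the electroweak crossover
\cite{lattice} and the effect of strong scattering on quarks \cite{bk}. As
far as I know, however, the expansion in $1/L$ has not been extended since
ref.~\cite{ay}. The obstacle, pointed out there and again in
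ref.~\cite{bk}, is that new operators enter the long-distance theory at the
next order, and their matrix elements are non-perturbative. This raises a
question:
\begin{quote}
{\it Can the next term in the rate be found without a new
non-perturbative calculation?}
\end{quote}

It can, because the new operators have an anomalous dimension. I will show
that
\begin{equation}
 \Gamma=\kappa\,\frac{g^2T^2}{m^2}\,\alpha^5T^4
 \left[L+3.0410+\frac{104}{15}\Big(1-\frac{\sqrt3}{\pi}\Big)\frac{\ln L}{L}
 +O\Big(\frac1L\Big)\right].
\label{eq:main}
\end{equation}
The third term is new. Its coefficient is $3.111$ for every $N$. The
prefactor $\kappa$ is the leading-log constant, which is about $10.0$ for
SU(2) \cite{moore}.

The general strategy is to read off a logarithm from the ultraviolet
divergence of a long-distance effective theory. It is the one used for the
$g^6\ln g$ term in the QCD pressure \cite{pressure}, and the derivation is
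of the same kind: a calculation in renormalized perturbation theory.

\section{Three scales and one small parameter}

Transitions involve momenta of order $g^2T$. Particles in the plasma lose
their color at the rate $\gamma$, and electric fields are screened at the
scale $m$. At weak coupling $g^2T\ll\gamma\ll m$. The second ratio is a
power of $g$, up to a logarithm, but the first is only of order $1/L$. I
will use three published results about this hierarchy.

\begin{itemize}
\item {\it The theory below $m$.} To leading order in $g$ and all orders in
$1/L$, the soft fields obey \cite{bodeker,arnold,ay}
\begin{equation}
 (\vv v\cdot\vv D+\hat C)W=\vv v\cdot\vv E+\xi,\qquad
 \langle W\rangle_{\vv v}=0,\qquad
 \vv D\times\vv B=\vv j\equiv m^2\langle\vv vW\rangle_{\vv v}.
\label{eq:boltz}
\end{equation}
Here $W$ is the color distribution of hard particles moving in the direction
$\vv v$, and $\xi$ is white noise of variance $2T\hat C/m^2$. The dynamics
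satisfies detailed balance with respect to $e^{-H/T}$, where
$H=\frac12\int\vv B^2$.\footnote{Ref.~\cite{bodeker02} finds additional
divergences in a version of the theory that keeps $D_tW$. As noted there,
they are of higher order in $g$ and do not affect the expansion in $1/L$.}
At renormalization scale $\mu$ the collision kernel is
\begin{equation}
 C(\vv v,\vv v')=N\alpha T\ln\frac m\mu
 \left[\delta(\vv v-\vv v')
 -\frac4\pi\frac{(\vv v\cdot\vv v')^2}{\sqrt{1-(\vv v\cdot\vv v')^2}}\right]
 +O(g^2T),
\label{eq:C}
\end{equation}
where the $\delta$-function has unit angular average.

\item {\it The theory below $\gamma$.} At the longest distances
(\ref{eq:boltz}) reduces to Ohm's law with white noise,
$\vv D\times\vv B=\sigma\vv E+\hbox{noise}$ \cite{bodeker}. This ``Ohmic
theory'' is ultraviolet finite \cite{asy2}. Its only momentum scale is
$g^2T$, and $\sigma$ only sets the unit of time, so $\Gamma\propto1/\sigma$.

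\item {\it One-loop matching.} Including one loop of modes with
$k\sim\gamma$, and taking $\mu=\gamma$, gives \cite{ay,bodeker02}
\begin{equation}
 \sigma^{-1}=\frac{3N\alpha T}{m^2}\,(L+3.0410).
\label{eq:NLL}
\end{equation}
\end{itemize}

I will keep $\mu=\gamma$ throughout. Let $\gamma_l$ be the eigenvalue of
$\hat C$ on spherical harmonics of order $l$. The second term in the bracket
of (\ref{eq:C}) annihilates $l=1$. On $l=2$ it gives
$-\frac1\pi\int_{-1}^1dt\,t^2(3t^2-1)/\sqrt{1-t^2}=-\frac58$. So, up to
relative corrections of order $1/L$,
\begin{equation}
 \gamma_1=\gamma,\qquad\gamma_2=\tfrac38\gamma .
\label{eq:g12}
\end{equation}

To find the first correction to Ohm's law, write
$W=3\vv v\cdot\vv j/m^2+\hat PW$, where $\hat P$ projects on $l\ge2$. Solve
the $l\ge2$ part of (\ref{eq:boltz}) for $\hat PW$ and substitute in the
$l=1$ part. The result is $\vv E=\rho\,\vv j+\hbox{noise}$, with the
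resistivity operator
\begin{equation}
 \rho_{ij}=\frac3{m^2}\Big[\gamma_1\delta_{ij}
 -3\big\langle v_i\,\vv v\!\cdot\!\vv D\,\hat P
 (\hat C+\hat P\,\vv v\!\cdot\!\vv D\,\hat P)^{-1}
 \hat P\,\vv v\!\cdot\!\vv D\,v_j\big\rangle_{\vv v}\Big].
\end{equation}
At lowest order in $\vv D/\gamma$ the inverse operator is $1/\gamma_2$. For
an adjoint vector field with $\vv D\cdot\vv u=0$, the second term then
contributes $(D_iu_jD_iu_j+D_iu_jD_ju_i)/5\gamma_2$ to the quadratic form.
Integrating the last piece by parts and commuting the derivatives gives
\begin{equation}
 \int\vv u\cdot\rho\,\vv u=\frac3{m^2}\int\Big[\gamma_1\vv u^2
 +\frac{O_a-O_b}{5\gamma_2}+\cdots\Big],
\label{eq:rho}
\end{equation}
where
\begin{equation}
 O_a=(D_iu_j)^I(D_iu_j)^I,\qquad O_b=g f^{IJK}F^I_{ij}u^J_iu^K_j .
\end{equation}
Capital superscripts are color indices, and
$\vv D=\nabla-ig\vv A^IT^I$ with $(T^I)_{JK}=-if^{IJK}$.

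\section{Diffusion as a minimization problem}

We need to know how $\Gamma$ responds to a change in $\rho$. Think first of
an overdamped particle with coordinates $q_i$, energy $H(q)$, and a
symmetric mobility matrix $\rho(q)$. Detailed balance fixes the generator of
its motion to be
\begin{equation}
 \G=T\,e^{H/T}\,\partial_i\,e^{-H/T}\rho_{ij}\,\partial_j .
\end{equation}
Let $n(q)$ be a winding number, multivalued but with a single-valued
gradient. Integration by parts gives $\langle\G n\rangle=0$, so there is a
single-valued $f$ with $\G f=\G n$. The combination $F=n-f$ has no drift.
Its increments are therefore uncorrelated, and
$\langle(\Delta F)^2\rangle=2Tt\,\langle\partial F\cdot\rho\,\partial F\rangle$.
The fluctuations of $f$ do not grow with time, so $n$ has the same
diffusion constant as $F$. Finally, $\G F=0$ is the condition that $f$
minimize $\langle\partial F\cdot\rho\,\partial F\rangle$. This is a standard
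variational principle for reversible processes \cite{kv}.

In the gauge theory it reads
\begin{equation}
 \Gamma=\frac{2T}{V}\,\min_f\Big\langle\int\vv u\cdot\rho\,\vv u\Big\rangle,
 \qquad \vv u(\vv x)=\frac{\delta(N_{\rm CS}-f)}{\delta\vv A(\vv x)},
\label{eq:var}
\end{equation}
where $f[\vv A]$ runs over gauge-invariant functionals. Gauge invariance
implies $\vv D\cdot\vv u=0$, so (\ref{eq:rho}) applies. The weight
$e^{-H/T}$ does not depend on $\rho$, and the shift of the minimizer does
not matter at first order. The new operators therefore change the rate by
\begin{equation}
 \frac{\delta\Gamma}{\Gamma}=\frac1{5\gamma_1\gamma_2}\,
 \frac{\langle O_a-O_b\rangle}{\langle\vv u^2\rangle},
\label{eq:first}
\end{equation}
where $\vv u$ is now the minimizer in the Ohmic theory.

\section{Where the extra logarithm comes from}

The minimizer is a non-perturbative object, but the short-distance
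divergence of (\ref{eq:first}) is perturbative. In the next section we will
see that it is a single logarithm, arising at two loops. Use dimensional
regularization, which removes power divergences, and subtract the logarithm
at a scale $\Lambda$. Because the Ohmic theory has only one scale,
\begin{equation}
 \frac{\langle O_a-O_b\rangle}{\langle\vv u^2\rangle}
 =(N\alpha T)^2\Big[r_1\ln\frac{\Lambda}{N\alpha T}+r_0\Big],
\label{eq:soft}
\end{equation}
with pure numbers $r_1$ and $r_0$.

Now consider the modes with $k\sim\gamma$. In (\ref{eq:boltz}) the explicit
$m^2$ only sets the unit of time. With $\mu=\gamma$, each $\gamma_l$ with
$l\ge1$ is $\gamma$ times a positive number, up to a relative $O(1/L)$
correction. Matching onto the long-distance theory therefore involves only
the scales $\gamma$ and $\Lambda$, and each loop costs
$N\alpha T/\gamma=1/L$. The coefficient $\gamma_1$ of $\vv u^2$ in
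(\ref{eq:rho}) is replaced by
\begin{equation}
 \gamma\left[1+\frac{3.0410}{L}
 +\frac{\varphi(\Lambda/\gamma)}{L^2}+\cdots\right],
\label{eq:hard}
\end{equation}
where the one-loop term is (\ref{eq:NLL}) and the function $\varphi$ does
not depend on $g$.

Nothing else contributes through relative order $1/L^2$. The energy $H$ is
not corrected, because $e^{-H/T}$ is the exact equilibrium distribution of
(\ref{eq:boltz}). A correction to the dynamics with one extra derivative,
$\vv u\cdot\vv D\times\vv u$, is forbidden by parity. Corrections with two
extra derivatives, or with an extra field strength or time derivative, are
suppressed by $(g^2T/\gamma)^2$. At tree level they are all displayed in
(\ref{eq:rho}), and those induced by loops cost a further $1/L$.

The sum of (\ref{eq:first}) and (\ref{eq:hard}) cannot depend on $\Lambda$,
so we may choose $\Lambda=\gamma$. Then $\varphi(1)$ is a pure number and the
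logarithm in (\ref{eq:soft}) is $\ln L$. From (\ref{eq:g12}),
$(N\alpha T)^2/5\gamma_1\gamma_2=8/15L^2$. It follows that
\begin{equation}
 \Gamma\propto L+3.0410+\frac{8\,r_1}{15}\,\frac{\ln L}{L}+O(1/L).
\label{eq:form}
\end{equation}
The remaining task is to compute $r_1$.

\section{A spinning particle in the Ohmic plasma}

From here on set $\sigma=T=1$, so that $g^2$ stands for $g^2T$, and let
$\G_0$ be the generator of the Ohmic theory. Take any gauge-invariant $F$
and let $\vv u=\delta F/\delta\vv A$. Differentiating $\G_0F$ gives
\begin{equation}
 \frac{\delta}{\delta\vv A}(-\G_0F)=(-\G_0+H'')\,\vv u,\qquad
 H''\vv u=-\vv D^2\vv u+\vv D(\vv D\cdot\vv u)-2g\,\vv S\cdot\vv B\,\vv u .
\end{equation}
Here $(S_k)_{ij}=-i\epsilon_{kij}$ are the spin-one matrices. Gauge fields
written without a color index are matrices, as in $\vv B=\vv B^IT^I$. The
term in $\vv D\cdot\vv u$ vanishes. Define a family of operators on
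gauge-covariant functionals $\vv u(\vv x)[\vv A]$ by
\begin{equation}
 \Ham(a,b)=-\G_0-a\vv D^2-b\,g\,\vv S\cdot\vv B .
\label{eq:Ham}
\end{equation}
We have just seen that if $F$ is an eigenfunction of $-\G_0$, then $\vv u$
is an eigenvector of $\Ham(1,2)$ with the same eigenvalue. This is the
familiar supersymmetry of Langevin equations \cite{susy}. In particular, the
minimizer in (\ref{eq:first}) is a zero mode of $\Ham(1,2)$. The reason for
introducing $a$ and $b$ is that $O_a$ and $O_b$ are the quadratic forms of
$\partial\Ham/\partial a$ and $\partial\Ham/\partial b$.

The operator (\ref{eq:Ham}) describes one non-relativistic adjoint particle
of spin one. It is obtained by adding
$\psi^\dagger(D_t-a\vv D^2-bg\vv S\cdot\vv B)\psi$ to the action of the
Ohmic theory, with no closed $\psi$ loops. In this local theory $D_t$ has
dimension two and $g^2$ has dimension one. An $n$-loop counterterm
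$\psi^\dagger O\psi$ therefore needs $\dim O\le2-n$. Gauge invariance,
rotations and parity leave only $O=1$, which diverges linearly at one loop
and logarithmically at two. So the only logarithmic divergence is a shift of
every energy level by the same amount,
\begin{equation}
 E(a,b)=e(a,b)\,(N\alpha T)^2\ln\Lambda+\hbox{finite}.
\end{equation}
Differentiating with respect to $a$ and $b$, and comparing with
(\ref{eq:soft}),
\begin{equation}
 r_1=\Big(\frac{\partial e}{\partial a}
 -\frac{\partial e}{\partial b}\Big)_{a=1,\,b=2}.
\label{eq:r1}
\end{equation}
A counterterm does not depend on the state. We may therefore compute $e$ for
a particle at rest in the perturbative vacuum.

\section{Setting up two loops}

I will use Coulomb gauge, $\nabla\cdot\vv A=0$. As in the Hamiltonian
formulation of gauge theory \cite{christlee}, covariance of $u$ determines
its derivative along longitudinal $\vv A$. The quadratic form of $\Ham$
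becomes
\begin{equation}
 {\cal E}[u]=\Big\langle\,
 \Big|\frac{\delta u}{\delta\vv A_{\rm T}}\Big|^2
 +g^2\big|\nabla(\nabla\cdot\vv D)^{-1}Qu\big|^2
 +a|\vv Du|^2-bg\,u^\dagger\vv S\cdot\vv B\,u\Big\rangle ,
\label{eq:E}
\end{equation}
with spatial integrals understood. The weight is
$\det(\nabla\cdot\vv D)\,e^{-H}$, and the color charge density is
\begin{equation}
 Q^I(\vv y)=T^I\delta(\vv y-\vv x)
 -if^{IJK}\vv A^J(\vv y)\cdot\frac{\delta}{\delta\vv A^K_{\rm T}(\vv y)} .
\end{equation}
Write $\vv B=\vv B_0+g\vv B_1$, with $\vv B_0=\nabla\times\vv A$ and
$\vv B_1^I=\frac12f^{IJK}\vv A^J\times\vv A^K$. Also define
\begin{equation}
 \K=(-\nabla^2)^{-1},\quad \vv\beta=\K\vv B_0,\quad
 \Phi=\vv S\cdot\vv\beta,\quad
 \ab=1+a,\quad c=b/\ab,\quad d=bc .
\end{equation}

The unperturbed state is a constant $u_0$. A gluon of momentum $\vv p$ has
``energy'' $p^2$, and the recoiling particle has energy $ap^2$. The state to
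first order is therefore $(1+gc\Phi)u_0$. At order $g^4$, ordinary
perturbation theory gives
\begin{equation}
 e=e_1+e_2 .
\end{equation}
Here $e_1$ comes from ${\cal E}$ evaluated on the first-order state. The
term $e_2$ is the second-order shift caused by the two-gluon component of
$\Ham(1+gc\Phi)u_0$, which is of order $g^2$. Normalizing the state only
adds products of one-loop integrals.

One-loop integrals have no logarithmic divergence here, either ultraviolet
or infrared, because an integrand of degree $-3$ in a single three-momentum
is odd. So products of one-loop integrals can be dropped, the two-loop
divergence is a single logarithm, and its coefficient can be computed with
three-dimensional algebra.

The integrals that remain depend on a triangle of momenta $\vv p$, $\vv q$
and $\vv k=\vv p+\vv q$. Let
\begin{equation}
 x=p^2,\quad y=q^2,\quad z=k^2,\quad
 \Delta=|\vv p\times\vv q|^2=\tfrac14(2xy+2yz+2zx-x^2-y^2-z^2).
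\end{equation}
For a function $f(x,y,z)$ homogeneous of degree $-3$, the divergence is
\begin{equation}
 \int_{\vv p,\vv q}f=\lb f\rb\,J,\qquad J=\frac{\ln\Lambda}{16\pi^2},\qquad
 \lb f\rb=8\int\frac{d^3p}{(2\pi)^3}\,f\,\Big|_{z=1},
\end{equation}
where the last integral is taken at fixed $\vv k$ and is dimensionally
regularized. The basic case is $\lb1/xyz\rb=1$. Every other monomial of
degree $-3$ lacks one of the three denominators, so it factorizes and gives
zero. This gives a useful rule:
\begin{quote}
{\it For a Laurent polynomial $f$, the bracket $\lb f\rb$ is the coefficient
of $1/xyz$.}
\end{quote}
Energies will be quoted in units of $g^4N^2J=(N\alpha T)^2\ln\Lambda$.

We may average over the spin and color of $u_0$, and I write $\tr$ for the
normalized trace. For later checks it helps to leave the spin general:
\begin{equation}
 \tr S_iS_j=\chi\,\delta_{ij},\qquad
 \tr S_iS_jS_k=\tfrac i2\chi\,\epsilon_{ijk},
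\end{equation}
with $\chi=\frac23$ for spin one.

It is also convenient to use eigenmodes of the curl, as is done for triads
in fluid turbulence \cite{waleffe}. Let $\vv n$ be the unit normal to the
triangle. A mode of momentum $\vv p$ and curl $\lambda=\pm p$ has
polarization
\begin{equation}
 \vv\epsilon=(\vv n+i\vv p\times\vv n/\lambda)/\sqrt2 .
\label{eq:pol}
\end{equation}
In this mode $\vv B_0=\lambda\vv A$ and $\vv\beta=\vv A/\lambda$.

\section{The energy of the first-order state}

In this section, averages of color-singlet products of fields are divided by
$N^2-1$. The equal-time transverse propagator through one loop is
$p^{-2}(1+11g^2N/64p)$ \cite{self}. Its contribution to the logarithm is
\begin{equation}
 \langle\vv A^2\rangle=\langle(\partial_i\beta_j)^2\rangle
 =\langle\vv\beta\cdot\vv B_0\rangle=\tfrac{11}4\,g^2NJ .
\label{eq:two}
\end{equation}

Define the symmetric triple product
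$\{\vv X,\vv Y,\vv Z\}=f^{IJK}\vv X^I\cdot(\vv Y^J\times\vv Z^K)$. The cubic
part of $H$ is $gH_3$, with $H_3=\frac12\int\{\vv B_0,\vv A,\vv A\}$. Its
vertex is $gf^{IJK}(\lambda_1+\lambda_2+\lambda_3)\,
\vv\epsilon_1\cdot(\vv\epsilon_2\times\vv\epsilon_3)$, and (\ref{eq:pol})
gives
\begin{equation}
 |\vv\epsilon_1\cdot(\vv\epsilon_2\times\vv\epsilon_3)|^2
 =\frac{\Delta\,(\lambda_1+\lambda_2+\lambda_3)^2}{8xyz}.
\end{equation}
We need the average of $(\lambda_1+\lambda_2+\lambda_3)^3$ over the eight
choices of sign, weighted by $1/\lambda_1$ or by
$\lambda_2/\lambda_1\lambda_3$. These averages are $x+3y+3z$ and $6y$. Hence
\begin{align}
 \langle\{\vv\beta,\vv A,\vv A\}\rangle
 &=-gNJ\,\Lb\frac{\Delta\,(x+3y+3z)}{(xyz)^2}\Rb=-\tfrac72\,gNJ,\\
 \langle\{\vv\beta,\vv B_0,\vv\beta\}\rangle
 &=-gNJ\,\Lb\frac{6y\Delta}{(xyz)^2}\Rb=-3\,gNJ .
\end{align}
The only other cubic that will appear is
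$Y=f^{IJK}A_i^I(\partial_i\beta_j^J)\beta_j^K$. Up to a total derivative it
equals $\frac12\{\vv\beta,\vv B_0,\vv\beta\}-\{\vv\beta,\vv A,\vv A\}$, so
$\langle Y\rangle=2gNJ$.

Now insert $(1+gc\Phi)u_0$ in (\ref{eq:E}). The first term is independent of
$\vv A$ and has no $g^4$ part. The other three contribute as follows, with
local quartic terms dropped because they factorize.

\begin{itemize}
\item {\it Kinetic energy.} This is
$ag^2\tr|\vv A+ic\nabla\Phi+gc\vv A\Phi|^2$, which reduces to
\begin{equation}
 ag^2N\big\langle\vv A^2+\chi c^2(\partial_i\beta_j)^2-g\chi c^2Y\big\rangle
 \;\longrightarrow\; a\big(\tfrac{11}4+\tfrac34\chi c^2\big).
\end{equation}

\item {\it Magnetic moment.} This is
$-bg\tr[(1+gc\Phi)\,\vv S\cdot\vv B\,(1+gc\Phi)]$, which reduces to
\begin{equation}
 \chi d\,g^2N\big\langle-2\vv\beta\cdot\vv B_0-g\{\vv\beta,\vv A,\vv A\}
 +\tfrac14gc\{\vv\beta,\vv B_0,\vv\beta\}\big\rangle
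 \;\longrightarrow\; -\chi d\big(2+\tfrac34c\big).
\end{equation}

\item {\it Coulomb energy.} Terms linear in $\vv S$ have zero trace. The
term without $\vv S$ needs the kernel
$(\nabla\cdot\vv D)^{-1}(-\nabla^2)(\nabla\cdot\vv D)^{-1}$ at second order.
That is $3\K(\delta\K^{-1})\K(\delta\K^{-1})\K$, with
$\delta\K^{-1}=ig\vv A\cdot\nabla$, and it gives
$3\lb\Delta/x^2y^2z\rb=\frac32$.

The term quadratic in $\vv S$ uses the free kernel $1/k^2$. With
$\vv p'=\vv p-\vv k$, the charge density is
\begin{equation}
 Q^I(\vv k)\,\Phi=\int_{\vv p}\vv S\cdot\Big[
 T^IT^J\,\frac{i\vv p\times\vv A^J(\vv p)}{p^2}
 -if^{IJK}T^K\,\frac{i\vv p'\times\vv A^J(\vv p)}{p'^2}\Big].
\end{equation}
Setting $y=p'^2$, the two squares and the cross term give
\begin{equation}
 \chi c^2\,\Lb\frac2{x^2z}+\frac{2y-\Delta/x}{xy^2z}
 -\frac{x+y-z}{x^2yz}\Rb=\chi c^2\big(0+\tfrac32-1\big).
\end{equation}
\end{itemize}

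The total is
\begin{equation}
 e_1=\tfrac32+\tfrac{11}4a
 +\chi\big(\tfrac12c^2+\tfrac34ac^2-2d-\tfrac34cd\big).
\label{eq:e1}
\end{equation}

\section{States with two gluons}

The two-gluon component of $\Ham(1+gc\Phi)u_0$ is $g^2Ru_0$, where
\begin{align}
 R={}&a\vv A^2+2iac\,\vv A\cdot\nabla\Phi-b\,\vv S\cdot\vv B_1
 -d\,(\vv S\cdot\vv B_0)\Phi\nonumber\\
 &+c\,\vv S\cdot\K\,\nabla\times\frac{\delta H_3}{\delta\vv A}
 +if^{IJK}T^I\K\big[\vv A^J\cdot(-\nabla^2)\vv A^K\big].
\label{eq:R}
\end{align}
The first line comes from the $a$ and $b$ terms of $\Ham$. The fifth term is
the non-linear drift of the gauge field acting on $\Phi$, with
$\delta H_3/\delta\vv A^I=\nabla\times\vv B_1^I+f^{IJK}\vv A^J\times\vv B_0^K$.
The sixth comes from the Coulomb term of (\ref{eq:E}), when the functional
derivative in $Q$ is integrated by parts onto $e^{-H}$.

Label the gluons $(\vv p,\lambda_1,I)$ and $(\vv q,\lambda_2,J)$. Choose
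axes with $\vv n=(0,0,1)$ and
\begin{equation}
 \vv p/\lambda_1=(\cs,-\sn,0),\qquad \vv q/\lambda_2=(\cs,\sn,0),
\end{equation}
where $\sn=\sin\vartheta$ and $\cs=\cos\vartheta$. Then
$\vv\epsilon_{1,2}=(\mp i\sn,-i\cs,1)/\sqrt2$, and
\begin{equation}
 \vv\epsilon_1\cdot\vv\epsilon_2=\sn^2,\qquad
 \vv w\equiv i\vv\epsilon_1\times\vv\epsilon_2=-\sn(0,1,i\cs),\qquad
 \frac{i\vv q\cdot\vv\epsilon_1}{\lambda_2}
 =-\frac{i\vv p\cdot\vv\epsilon_2}{\lambda_1}=\sqrt2\,\sn\cs .
\end{equation}
Set $z=1$ and abbreviate
\begin{gather}
 s=x+y,\qquad P=\lambda_1\lambda_2,\qquad \Pi=P^2=xy,\qquad
 \lambda_\pm=\lambda_1\pm\lambda_2,\nonumber\\
 h=\vv p\cdot\vv q=\tfrac12(1-s),\qquad
 \zeta=\cos2\vartheta=h/P,\qquad \omega=1-\zeta^2 .
\end{gather}
Note that $\lambda_\pm^2=s\pm2P$ and $\vv k=(\lambda_+\cs,-\lambda_-\sn,0)$.

Products of spin matrices can be split into multipoles,
\begin{equation}
 (\vv S\cdot\vv\epsilon_1)(\vv S\cdot\vv\epsilon_2)
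 =\chi\sn^2+\tfrac12\vv S\cdot\vv w+\Sigma,\qquad
 \tr\Sigma^\dagger\Sigma=\nu\big(1-\sn^2+\tfrac16\sn^4\big).
\end{equation}
Here $\Sigma$ is the quadrupole part, with $\nu=\frac13$ for spin one and
$\nu=0$ for lower spins. Summed over both assignments of the gluons, the
amplitude (\ref{eq:R}) is $\frac12\{T^I,T^J\}R_++\frac12[T^I,T^J]R_-$, with
\begin{align}
 R_+&=\Big(2a-\frac{\chi ds}{P}\Big)\sn^2
 -4ac\,\sn^2\cs\,S_1-\frac{d(x-y)}{2P}\,\vv S\cdot\vv w-\frac{ds}{P}\,\Sigma,
\label{eq:Rp}\\
 R_-&=-(x-y)\Big(2+\frac{\chi d}{P}\Big)\sn^2
 +\vv S\cdot\Big[4ac\,\vv V+\Big(2b-\frac{ds}{2P}\Big)\vv w+2c\,\vv V'\Big]
 -\frac{d(x-y)}{P}\,\Sigma .
\label{eq:Rm}
\end{align}
The vectors $\vv V$ and $\vv V'$ come from the second and fifth terms of
(\ref{eq:R}):
\begin{align}
 \vv V&=\sn\cs\,(0,\cs,i),\nonumber\\
 \vv V'&=-\vv w+\vv k(\vv k\cdot\vv w)-i\lambda_+\vv k\times\vv w
 =\sn\cs\,\big(2\lambda_+\lambda_-\sn,\;2\lambda_+^2\cs,\;
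 i(1+\lambda_+^2)\big).
\end{align}
Their inner products are
\begin{align}
 |\vv w|^2&=\tfrac14(3-2\zeta-\zeta^2), &
 \vv V^*\!\cdot\vv w&=-\tfrac12\omega,\nonumber\\
 |\vv V|^2&=\tfrac14\omega(1+\cs^2), &
 \vv V'^*\!\cdot\vv w&=-\tfrac14\omega(1+3\lambda_+^2),\nonumber\\
 |\vv V'|^2&=\tfrac14\omega(1+6\lambda_+^2+\lambda_+^4), &
 \vv V'^*\!\cdot\vv V&=\tfrac14\omega(1+\lambda_+^2+2\lambda_+^2\cs^2).
\end{align}
Different multipoles do not interfere in the trace, and averaging over
helicities removes the terms odd in $P$. Let ${\cal N}_\pm$ be the helicity
average of $\tr R_\pm^\dagger R_\pm$. Using $(x-y)^2=s^2-4\Pi$,
\begin{align}
 {\cal N}_+={}&(1+\zeta^2)\Big(a^2+\frac{\chi^2d^2s^2}{4\Pi}\Big)
 +\frac{2\chi ad\,sh}{\Pi}+\frac{\nu d^2s^2(13+\zeta^2)}{24\Pi}\nonumber\\
 &+\chi\Big[2a^2c^2\omega+\frac{d^2(s^2-4\Pi)(3-\zeta^2)}{16\Pi}\Big],
\label{eq:Np}\\
 {\cal N}_-={}&(s^2-4\Pi)\Big[(1+\zeta^2)\Big(1+\frac{\chi^2d^2}{4\Pi}\Big)
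 -\frac{2\chi dh}{\Pi}+\frac{\nu d^2(13+\zeta^2)}{24\Pi}\Big]\nonumber\\
 &+\chi\Big[\Big(b^2+\frac{d^2s^2}{16\Pi}\Big)(3-\zeta^2)
 +\frac{bd\,sh}{\Pi}\Big]\nonumber\\
 &+\chi\omega\big[6a^2c^2+c^2(1+6s+s^2+4\Pi)+4ac^2(2+s)\nonumber\\
 &\qquad\quad-8ad-2d(1+3s)+3cds\big].
\label{eq:Nm}
\end{align}

The two color structures are orthogonal, with squared norms $\frac34N^2$ and
$\frac14N^2$. There are four helicity states and a symmetry factor
$\frac12$. The gluon propagators give $1/\Pi$, and the intermediate state has
energy $x+y+az=s+a$. Therefore
\begin{equation}
 e_2=-\frac12\,\Lb\frac{3{\cal N}_++{\cal N}_-}{\Pi\,(s+a)}\Rb .
\label{eq:e2}
\end{equation}
For spin one, put $\zeta^2=h^2/\Pi$ and collect powers of $\Pi$:
\begin{equation}
 3{\cal N}_++{\cal N}_-=n_0\Pi+n_1(s)+n_2(s)/\Pi+n_3(s)/\Pi^2 .
\end{equation}
Using $d=\ab c^2$, the coefficients are
\begin{align}
 n_0={}&-4+\tfrac83c^2,\nonumber\\
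 n_1={}&3a^2-1+2s+2b^2+\tfrac83d(1-s)-\tfrac83d^2
 +\tfrac23c^2\big[4a^2-2a-2+(3b-2a+2)s\big],\nonumber\\
 n_2={}&h^2\Big(3a^2+s^2-\tfrac23b^2
 -\tfrac23c^2\big[4a^2-2a-1+(3b-2a)s+s^2\big]\Big)\nonumber\\
 &+dsh\big(4a+\tfrac23b-\tfrac43s\big)+\tfrac53d^2s^2,\nonumber\\
 n_3={}&\tfrac13d^2s^2h^2 .
\end{align}

\section{Doing the integrals}

Divide each polynomial $n_j(s)$ by $s+a$. The remainder is $n_j(-a)$. The
quotient gives a Laurent polynomial, whose bracket is the coefficient of
$1/xy$. Only two such terms survive, namely $\lb1/\Pi\rb=1$ and
$\lb s^2/\Pi^2\rb=2$. If $n_{j,l}$ is the coefficient of $s^l$ in $n_j$, then
\begin{equation}
 -2e_2=n_{1,1}+2(n_{2,3}-a\,n_{2,4})+\sum_{j=0}^3n_j(-a)M_j,\qquad
 M_j=\Lb\frac1{\Pi^j(s+a)}\Rb .
\label{eq:red}
\end{equation}
With $b=\ab c$, $d=\ab c^2$, and $h=\ab/2$ at $s=-a$, the ingredients are
\begin{align}
 n_{1,1}+2(n_{2,3}-a\,n_{2,4})
 &=1-\tfrac12a+\tfrac13(2-5a)c^2+\ab c^3,\nonumber\\
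 n_1(-a)&=(3a^2-2a-1)\big(1+\tfrac43c^2\big)+\tfrac{14}3\ab^2c^2
 -2a\ab c^3-\tfrac83\ab^2c^4,\nonumber\\
 n_2(-a)&=a^2\ab^2\big(1-4c^2+\tfrac53c^4\big)+\tfrac16a\ab^3c^3,\nonumber\\
 n_3(-a)&=\tfrac1{12}a^2\ab^4c^4 .
\end{align}

To get the $M_j$, start from the simpler integrals
$X_j=\lb x^{-j}/(s+a)\rb$. In terms of $\vv\ell=\vv p-\vv k/2$,
\begin{equation}
 s+a=2\big[\ell^2+\tfrac14(1+2a)\big].
\end{equation}
This is a massive propagator, so in position space
\begin{equation}
 X_j=4\int d^3r\;e^{i\vv k\cdot\vv r/2}\,
 \frac{e^{-r\sqrt{1+2a}/2}}{4\pi r}\,G_j(r).
\end{equation}
Here $G_1=1/4\pi r$, $G_2=-r/8\pi$ and $G_3=r^3/96\pi$ are the Fourier
transforms of $p^{-2j}$, while $X_0$ is an ordinary massive tadpole. With
$\eta=\sqrt{1+2a}/\pi$, the results are
\begin{equation}
 X_0=-\frac\eta2,\qquad X_1=\frac2\pi\arctan\frac1{\sqrt{1+2a}},\qquad
 X_2=-\frac{2\eta}{\ab^2},\qquad X_3=\frac{4a\eta}{\ab^4}.
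\end{equation}
For $j=1,2,3$, the sum $x^{-j}+y^{-j}$ equals $s/\Pi$, $(s^2-2\Pi)/\Pi^2$
and $(s^3-3s\Pi)/\Pi^3$. Dividing by $s+a$ as before gives
$2X_1=1-aM_1$, $2X_2=a^2M_2-2M_1$ and $2X_3=3aM_2-a^3M_3$. So
\begin{equation}
 M_0=-\frac\eta2,\quad M_1=\frac{1-2X_1}{a},\quad
 M_2=\frac2{a^2}\Big(M_1-\frac{2\eta}{\ab^2}\Big),\quad
 M_3=\frac{3M_2}{a^2}-\frac{8\eta}{a^2\ab^4}.
\end{equation}

Substitute these in (\ref{eq:red}) and add (\ref{eq:e1}). The two-loop
coefficient for spin one is
\begin{equation}
 e(a,b)=1+3a-\tfrac43c^2-\ab c^3-\tfrac12\,(M_1U_1+\eta\,U_2),
\label{eq:e}
\end{equation}
where
\begin{align}
 U_1&=5a^2+2a+1+\tfrac23(a^2-14a-7)c^2
 +\Big(\frac{\ab^3}{3a}-2a\ab\Big)c^3
 +\Big(\frac{2\ab^2}3+\frac{\ab^4}{2a^2}\Big)c^4,\nonumber\\
 U_2&=-2+\tfrac{44}3c^2-\frac{2\ab}{3a}c^3
 -\Big(\frac{22}3+\frac{\ab^2}{a^2}\Big)c^4 .
\end{align}

\section{Four checks}

None of the following facts was used in obtaining (\ref{eq:e}).

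\begin{itemize}
\item {\it Finiteness of the Ohmic theory.} The spectrum of $\Ham(1,2)$
contains the relaxation rates of the Ohmic theory, which are finite. So
$e(1,2)$ must vanish. At $a=c=1$ we have $M_1=\frac13$, $U_1=4$ and $U_2=0$,
and
\begin{equation}
 e(1,2)=4-\tfrac43-2-\tfrac23=0 .
\end{equation}
The terms in $\sqrt3/\pi$ cancel among themselves, and $e_1=\frac{17}{12}$
cancels $e_2=-\frac{17}{12}$. Every vertex of the calculation enters this
test.

\item {\it Gauge invariance.} At $(a,b)=(1,2)$ the state must satisfy
$\vv D\cdot\vv u=0$. Its two-gluon part is $-g^2Ru_0/(s+1)$, so at order
$g^2$ the constraint reads
\begin{equation}
 \vv k\cdot(R_\pm\vv u_0)=-(s+1)\,\frac{\lambda_\mp}{P}\;\vv w\cdot\vv u_0 .
\end{equation}
Using $(\vv S\cdot\vv\epsilon)\vv u_0=i\vv\epsilon\times\vv u_0$, one finds
that (\ref{eq:Rp}) and (\ref{eq:Rm}) satisfy this for all momenta and
helicities.

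\item {\it The static adjoint scalar.} As $a\to\infty$ the gauge field is
effectively frozen. For $b=0$, the ratio $E/a$ then becomes the mass
correction of an adjoint scalar in three-dimensional gauge theory, without
scalar loops. Since $M_1\to1/a$, eq.~(\ref{eq:e}) gives
$e/a\to3-\frac52=\frac12$. The omitted scalar loop adds $g^2Np/32$ to the
inverse gluon propagator. That changes $\frac{11}4$ in (\ref{eq:two}) by
$-\frac12$. The total is zero, in agreement with the known absence of a
$g^4$ term in the running of the adjoint scalar mass \cite{adjoint}.

\item {\it The static Dirac operator.} Take spin $\frac12$, so that
$\chi=\frac14$ and $\nu=0$, and let $b=2a\to\infty$. Then $\Ham/a$ is the
square of the three-dimensional Dirac operator, for which parity forbids a
mass divergence. Eq.~(\ref{eq:e1}) gives
$e_1/a\to\frac{11}4+\frac14(3-8-6)=0$. Both (\ref{eq:Np}) and (\ref{eq:Nm})
reduce to $a^2s/\Pi$, and so $e_2/a\to-2\lb s/\Pi^2\rb=0$ as well.
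\end{itemize}

\section{Back to the transition rate}

We need the derivatives of (\ref{eq:e}) at $a=c=1$, where
$\eta=\sqrt3/\pi$. Treating $a$ and $c$ as the independent variables,
\begin{equation}
 \frac{dM_1}{da}=\frac{\eta-1}3,\qquad
 \partial_aU_1=2,\qquad\partial_aU_2=\tfrac{14}3,\qquad
 \partial_cU_1=12,\qquad\partial_cU_2=-20 .
\end{equation}
These give $\partial_ae|_c=\frac73-3\eta$ and
$\partial_ce|_a=10\eta-\frac{32}3$. Converting with $c=b/(1+a)$,
\begin{equation}
 \frac{\partial e}{\partial a}\Big|_b=\frac{23}3-\frac{8\sqrt3}\pi,\qquad
 \frac{\partial e}{\partial b}\Big|_a=-\frac{16}3+\frac{5\sqrt3}\pi .
\end{equation}
By (\ref{eq:r1}), the anomalous dimension we wanted is
\begin{equation}
 r_1=13\Big(1-\frac{\sqrt3}{\pi}\Big).
\end{equation}
Inserting this in (\ref{eq:form}) gives the result (\ref{eq:main}) stated in
the introduction.

The implicit definition (\ref{eq:L}) of $L$ can be removed if desired. With
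$L_0=\ln(m/N\alpha T)$ it reads $L+\ln L=L_0$, and the bracket in
(\ref{eq:main}) becomes
\begin{equation}
 L_0-\ln L_0+3.0410
 +\Big(\frac{119}{15}-\frac{104\sqrt3}{15\pi}\Big)\frac{\ln L_0}{L_0}
 +O\Big(\frac1{L_0}\Big).
\end{equation}
Iterating the next-to-leading-log formula would give $1$ for the coefficient
of $(\ln L_0)/L_0$. The correct value is $4.111$. Rescaling $\mu$ by a
constant, or including the $3.0410$ in the equation for $\gamma$ as in
ref.~\cite{moore}, changes the bracket only by $O(1/L)$. So no such variant
of the older formula contains the new term.

\section{Conclusions}

The weak-coupling expansion of the hot B violation rate now has one more
known term, and its relative error falls from $(\ln L)/L^2$ to $1/L^2$. The
term is positive. It comes from gauge fluctuations with momenta between
$g^2T$ and $\gamma$, which feel the first non-local correction to Ohm's law.
I end with three remarks on its scope.

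\begin{itemize}
\item The divergence of $O_a-O_b$ is the same in every state. The bracket in
(\ref{eq:main}) therefore multiplies the relaxation rate of every
gauge-invariant magnetic fluctuation at the scale $g^2T$. It refines the
general time scale $t\sim1/g^4T$ of refs.~\cite{asy,talk} in the same way
that it refines $\Gamma$.

\item I have not computed the $O(1/L)$ term, whose coefficient is
$\varphi(1)+\frac8{15}r_0$. It needs the finite part of the two-loop
matching and the non-perturbative matrix element (\ref{eq:soft}). The term
found here is the last one that precedes a new non-perturbative constant.

\item For the Standard Model with $g^2=0.4$, one has $L\approx1.94$. The new
term is then about $1.06$, compared with $L+3.041\approx4.98$. This $20\%$
shift should be read only as an indication of size, since at such a small
$L$ the unknown $O(1/L)$ term can be equally large. Strong scattering of
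quarks, which is formally suppressed by powers of the couplings, is a
separate effect of up to $6\%$ \cite{bk} and is not included in
(\ref{eq:main}).
\end{itemize}

\end{document}
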